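\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\FZ}{\mathfrak{Z}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\cat}{\mathbf{Cat}}
\newcommand{\ecat}{\mathbf{ECat}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\can}[2]{{}^{#1}#2}

\begin{document}

\title{Centers of enriched categories: a short proof}
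\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kong, Yuan, Zhang and Zheng determined the $E_0$-center of an enriched category, the $E_1$-center of an enriched monoidal category and the $E_2$-center of an enriched braided monoidal category, in the 2-category where the enriching category may vary. In this work, we give a short self-contained proof of their result under the original hypotheses. An Eckmann--Hilton argument, valid in any 2-category with finite products, reduces all three cases to a description of the plain enriched functors into the proposed center. The tensor products and braidings of the centers come out of the proof and need not be constructed beforehand.
\end{abstract}

\tableofcontents

\section{Introduction}

The theory of enriched categories goes back to Eilenberg and Kelly \cite{EK66}, and in its classical form \cite{Kel82} it works over one fixed monoidal category. Following \cite{KYZZ25}, we call this monoidal category the \emph{background}. More recently, Morrison and Penneys \cite{MP19} studied monoidal categories with a braided background. Kong and Zheng gave them a Drinfeld center \cite{KZ18a} and used them to describe gapless edges of topological orders \cite{KZ18b}. Such applications involve several backgrounds at once. They lead to the 2-category $\ecat$, in which an enriched functor may change the background along a monoidal functor.

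\smallskip
Kong, Yuan, Zhang and Zheng computed centers in $\ecat$, where a center is a terminal unital action in the sense of Lurie \cite[\S5.3.1]{Lur17}. Their main result \cite[\S\S4.4, 5.4, 6.2]{KYZZ25} has three parts. Let $M$ be an enriched category with background $\CB$.
\begin{enumerate}
\item[(0)] The $E_0$-center of $M$ is the category of $\CB$-endofunctors of $M$, enriched in the Drinfeld center $\FZ_1(\CB)$.
\item[(1)] If $M$ is monoidal, its $E_1$-center is the category of objects with an enriched half-braiding, enriched in the M\"uger center $\FZ_2(\CB)$.
\item[(2)] If $M$ is braided, its $E_2$-center is the full subcategory of transparent objects.
\end{enumerate}
In (0) and (1) one assumes that the hom objects of the proposed center exist. The proof in \cite{KYZZ25}, the only earlier one known to us, takes the three cases in turn. For (0) and (1), the monoidal structure of the proposed center is first constructed by diagram chases. In each case, a comparison functor is then built from an arbitrary action, and its uniqueness is deduced with the help of a known theorem on centers of ordinary categories.

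\smallskip
In this work, we reprove the three parts (Theorems \ref{thm:E0}, \ref{thm:E1} and \ref{thm:E2}) and the resulting formulas for the canonical construction (Corollaries \ref{cor:E0}, \ref{cor:E1} and \ref{cor:E2}). We use neither the lemmas of \cite{KYZZ25} nor the unenriched theorems. The point is that the center of a monoidal object can be recognized from the 1-morphisms into it, with no monoidal structure on their source or target. Proposition \ref{prop:main} makes this precise in any 2-category with finite products, and the Yoneda lemma supplies the tensor product and the braiding. Applied to $\cat$, the proposition gives the universal property of $\FZ_1(\CB)$, from which (0) follows by currying. Applied to $\ecat$, it gives (1) and (2). The main enriched input is that naturality can be tested one variable at a time. For instance, the conditions that define the objects and the hom objects in (1) express the naturality of a single 2-morphism in its two variables.

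\smallskip
Several ingredients are borrowed. The statements, and the formulas for the comparison functors, are those of \cite{KYZZ25}. Center pieces, and the braided structure on an object representing them, are due to Street \cite{Str04}. He applied them to Davydov's full center of an algebra \cite{Dav10,Str12}, and Weis applied them to stacks \cite{Wei22}. Street's center need not exist in $\ecat$ (Remark \ref{rem:street}), so what we add is the observation that a suitable part of the center pieces suffices for Lurie's universal property. The computation behind this is the Eckmann--Hilton argument in the form used by Joyal and Street \cite{JS93}. Graded arrows are due to Wood \cite{Woo76}, and Lemma \ref{lem:curry} is a variant of Lucyshyn-Wright's correspondence between graded bifunctors and graded functor categories \cite{LW25}.

\smallskip
Section \ref{sec:2cat} contains the 2-categorical argument. Section \ref{sec:ecat} recalls enriched categories in terms of graded arrows. Sections \ref{sec:E0}, \ref{sec:E1} and \ref{sec:E2} treat the $E_0$-, $E_1$- and $E_2$-centers.

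\smallskip
Monoidal functors are always strong, with constraints $F^2\colon Fa\otimes Fb\to F(a\otimes b)$ and $F^0\colon\one\to F\one$. We suppress associators and unitors, and usually $F^0$, as coherence permits. We often write $ab$ for a tensor product of objects. Braidings are denoted by $c$, and the half-braiding of an object $a$ of a Drinfeld center by $\beta_{b,a}\colon ba\to ab$. An object $x$ is \emph{transparent} if $c_{x,y}c_{y,x}=1$ for all $y$. The transparent objects of a braided category $\CB$ form $\FZ_2(\CB)$.

\section{2-categories}\label{sec:2cat}

In this section, we recall the definition of a center and prove a criterion for recognizing one. We fix a 2-category $\BC$ with strict finite products and terminal object $\ast$.

\subsection{Unital actions and centers}

We write 1- and 2-morphisms out of a product with variables, as in $g(l,m)$ and $\rho_{l,m}$. A variable $m\in M$ stands for an arbitrary 1-morphism $X\to M$, and substitution is composition. Thus every computation takes place in the ordinary categories $\BC(X,-)$, and 2-morphisms are natural in their variables by the interchange law. Taking the variables to be the projections of the product recovers a statement in $\BC$.

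Put $\BC_0=\BC$. Let $\BC_1$ be the 2-category of pseudomonoids in $\BC$, strong monoidal 1-morphisms and monoidal 2-morphisms \cite{DS97}. Let $\BC_2$ be its analogue with braided pseudomonoids and braided 1-morphisms. These are the usual models of $E_1$- and $E_2$-algebras. A braided pseudomonoid is regarded as a pseudomonoid in $\BC_1$ by giving its tensor product the constraint $1\otimes c_{y,x'}\otimes1\colon xyx'y'\to xx'yy'$. In the same way a symmetric one is a pseudomonoid in $\BC_2$ \cite[\S5]{JS93}. The hexagon axioms give
\begin{equation}\label{eq:hex}
c_{xy,x'y'}=(1\otimes c_{x,y'}\otimes1)(c_{x,x'}\otimes c_{y,y'})(1\otimes c_{y,x'}\otimes1).
\end{equation}

\begin{defn}\label{def:center}
Let $M\in\BC_n$. All the following data lie in $\BC_n$. A (left unital) \emph{action} on $M$ consists of an object $L$, 1-morphisms $u\colon\ast\to L$ and $g\colon L\times M\to M$, and an invertible 2-morphism $\alpha_m\colon g(u,m)\to m$. A \emph{morphism of actions} $L\to L'$ consists of $P\colon L\to L'$ and invertible 2-morphisms $\sigma\colon u'\to Pu$ and $\rho_{l,m}\colon g'(Pl,m)\to g(l,m)$ such that
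\begin{equation}\label{eq:1mor}
\alpha_m\,\rho_{u,m}\,g'(\sigma,m)=\alpha'_m .
\end{equation}
A \emph{2-morphism of actions} $(P_1,\sigma_1,\rho_1)\to(P_2,\sigma_2,\rho_2)$ is a 2-morphism $\xi\colon P_1\to P_2$ such that
\begin{equation}\label{eq:2mor}
\xi_u\,\sigma_1=\sigma_2,\qquad g'(\xi_l,m)=(\rho_2^{-1}\rho_1)_{l,m}.
\end{equation}
These form a category $\Act(L,L')$. An action $Z$ is the \emph{$E_n$-center} $\FZ_n(M)$ if, for every action $L$, the category $\Act(L,Z)$ is nonempty and has exactly one morphism from any object to any other.
\end{defn}

The powers of a center $Z$ act on $M$ by iteration. A pseudomonoid structure on $Z$ in $\BC_n$ is the \emph{induced product} if its multiplication and unit underlie morphisms of actions for which its associator and unitors are 2-morphisms of actions. Since $Z$ is terminal, this determines the structure up to canonical isomorphism. It is the $E_{n+1}$-algebra structure of the center.

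For $n\geq1$, any $u\colon\ast\to L$ in $\BC_n$ is isomorphic to the unit $\one$ by $u^0$, and $u^0$ is the only monoidal 2-morphism $\one\to u$. So we may and do take $u=\one$. Then $\sigma=P^0$, and the first equation of \eqref{eq:2mor} is automatic.

\subsection{Center pieces}

\begin{defn}[\cite{Str04}]
Let $M\in\BC_1$ and $T\in\BC$. A \emph{center piece} on $T$ is a 1-morphism $z\colon T\to M$ in $\BC$ with an invertible 2-morphism $\beta_{m,t}\colon m\otimes z(t)\to z(t)\otimes m$, between 1-morphisms $M\times T\to M$, such that
\begin{equation}\label{eq:half}
\beta_{mm',t}=(\beta_{m,t}\otimes1)(1\otimes\beta_{m',t}).
\end{equation}
A morphism $(z,\beta)\to(z',\beta')$ is a 2-morphism $\xi\colon z\to z'$ with $\beta'_{m,t}(1\otimes\xi_t)=(\xi_t\otimes1)\beta_{m,t}$. We denote this category by $\CP_1(T)$. If $M\in\BC_2$, we let $\CP_2(T)$ be the full subcategory where $\beta_{m,t}=c_{m,z(t)}=c_{z(t),m}^{-1}$.
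\end{defn}

For each $t\colon X\to T$, the pair $(z(t),\beta_{-,t})$ is an object of the ordinary Drinfeld center of $\BC(X,M)$. In particular $\beta_{\one,t}=1$, and the usual formulas make $\CP_1(T)$ a braided monoidal category. The tensor product is
\begin{equation}\label{eq:tensor}
(z,\beta)\otimes(z',\beta')=\bigl(z\otimes z',\ (1\otimes\beta')(\beta\otimes1)\bigr),
\end{equation}
the associator and unitors are those of $M$, and the braiding is $\beta'_{z(t),t}$. The subcategory $\CP_2(T)$ is monoidal and symmetric. \emph{Restriction} along 1- and 2-morphisms into $T$ preserves these formulas strictly. We call a center piece \emph{pointed} if its restriction along some $\ast\to T$ is isomorphic to the unit of $\CP_1(\ast)$.

\begin{prop}\label{prop:main}
Let $n\in\{1,2\}$ and $M\in\BC_n$. Suppose that full subcategories $\CS(T)\subset\CP_n(T)$, for $T\in\BC$, have the following properties.
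\begin{enumerate}[(a)]
\item They are stable under restriction and tensor product.
\item They contain all pointed objects of $\CP_n(T)$.
\item There are $Z\in\BC$ and $(U,\beta)\in\CS(Z)$ such that restriction of $(U,\beta)$ is an isomorphism of categories $\BC(T,Z)\to\CS(T)$ for every $T$.
\end{enumerate}
Then $Z$ inherits from $\CS$ the structure of a braided pseudomonoid, symmetric if $n=2$. It is the $E_n$-center of $M$, and the inherited structure is the induced product.
\end{prop}

\begin{proof}
\emph{Step 1: the action.} By (a) and (b), each $\CS(T)$ is a braided monoidal subcategory. By (c) and the Yoneda lemma, $Z$ is a braided pseudomonoid and $U\colon Z\to M$ is strict monoidal. If $n=2$, then $Z$ is symmetric and $U$ is braided. Equations between 2-morphisms into $Z$ can be checked after applying $U$, and we omit $U$ from the notation.

Let $Z$ act by $(z,m)\mapsto z\otimes m$, with $\alpha$ the unitor and with the constraint
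\[
1\otimes\beta_{m,z'}\otimes1\colon zmz'm'\to zz'mm'.
\]
By \eqref{eq:half} and \eqref{eq:tensor}, both sides of its associativity axiom move $z'$ past $m$, and $z''$ past $m'$ and $m$. The unit axioms hold because $\beta_{\one,z}$ and $\beta_{m,\one}$ are identities. If $n=2$, the action is braided by \eqref{eq:hex}, since $c_{m',z}c_{z,m'}=1$.

\smallskip
\emph{Step 2: existence.} Let $(L,g,\alpha)$ be an action, and put $P=g(-,\one)\colon L\to M$, a 1-morphism in $\BC_n$. By a \emph{word} $w$ we mean a formal tensor product obtained by shuffling letters $Pl_1,\dots,Pl_r$ with letters $m_1,\dots,m_s$. Applying $\alpha^{-1}$ to each $m_j$, and then the constraints of $g$, gives an isomorphism
\[
\kappa_w\colon w\to g(l_1\cdots l_r,\ m_1\cdots m_s).
\]
Since $\alpha$ is monoidal, $\kappa_w$ does not change if adjacent letters $m,m'$ are read as one letter, or if a letter $\one\in M$ is inserted. Call the morphisms $\kappa_{w'}^{-1}\kappa_w$ \emph{standard}. They are closed under composition, and also under tensor product, because $\kappa_{ww'}=g^2(\kappa_w\otimes\kappa_{w'})$. The constraints $P^2$ and $P^0$ are standard.

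Let $\beta_{m,l}\colon m\otimes Pl\to Pl\otimes m$ be the standard morphism. It satisfies \eqref{eq:half} and
\[
\beta_{m,ll'}(1\otimes P^2)=(P^2\otimes1)(1\otimes\beta_{m,l'})(\beta_{m,l}\otimes1),\qquad
\beta_{m,\one}(1\otimes P^0)=P^0\otimes1,
\]
since in each equation both sides are standard morphisms between the same words. Thus $(P,\beta)$ is a center piece, and $P^2$ and $P^0$ are morphisms of center pieces. In particular $(P,\beta)$ is pointed. If $n=2$, the braiding of $(l,\one)$ and $(\one,m)$ is trivial in either order, and $g$ is braided. So $c_{m,Pl}$ and $c_{Pl,m}$ are standard, and $(P,\beta)\in\CP_2(L)$. By (b) and (c), $P$ lifts to a 1-morphism $L\to Z$ in $\BC_n$.

Put $\rho_{l,m}=\kappa_{Pl\otimes m}$. Then
\[
\rho_{ll',mm'}(P^2\otimes1)(1\otimes\beta_{m,l'}\otimes1)=g^2(\rho_{l,m}\otimes\rho_{l',m'}),\qquad
\rho_{\one,m}(P^0\otimes1)=\alpha_m^{-1},
\]
since each side is $\kappa$ of its source. As $\alpha_{\one}^{-1}=g^0$, these equations say that $\rho$ is monoidal and satisfies \eqref{eq:1mor}.

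\smallskip
\emph{Step 3: uniqueness.} Let $(P_1,\rho_1)$ and $(P_2,\rho_2)$ be morphisms of actions $L\to Z$. Then $\theta=\rho_2^{-1}\rho_1\colon P_1l\otimes m\to P_2l\otimes m$ is monoidal, and $\theta_{\one,m}=1$ by \eqref{eq:1mor}. Equation \eqref{eq:2mor} reads $\xi_l\otimes1_m=\theta_{l,m}$, so the only candidate is $\xi_l=\theta_{l,\one}$, which is monoidal. The monoidality of $\theta$ at the two factorizations $(l,\one)(\one,m)$ and $(\one,m)(l,\one)$ of $(l,m)$ gives
\[
\theta_{l,m}=\xi_l\otimes1_m,\qquad \theta_{l,m}\,\beta_{m,P_1l}=\beta_{m,P_2l}\,(1_m\otimes\xi_l).
\]
Hence $\xi$ is a morphism of center pieces, that is, a 2-morphism into $Z$, and it satisfies \eqref{eq:2mor}.

\smallskip
\emph{Step 4: the product.} The associator $(zz')m\to z(z'm)$ is a monoidal 2-morphism. Indeed, on $z_1z_1'm_1z_2z_2'm_2$ the constraints of its source and of its target both move $z_2$ past $m_1$ and $z_1'$, and $z_2'$ past $m_1$. So it makes $\otimes\colon Z\times Z\to Z$ a morphism of actions, and the left unitor does the same for $\one\colon\ast\to Z$. The associator and unitors of $Z$ satisfy \eqref{eq:2mor} by coherence in $M$.
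\end{proof}

\begin{expl}\label{expl:cat}
Let $\BC=\cat$ and let $\CB$ be a monoidal category. A center piece on $T$ is a functor $T\to\FZ_1(\CB)$. Taking $\CS=\CP_1$, we recover the classical fact that $\FZ_1(\CB)$ is the terminal action on $\CB$ in $\cat_1$.
\end{expl}

\section{Enriched categories}\label{sec:ecat}

In this section, we restate the definitions of \cite{KYZZ25} in terms of generalized elements of the hom objects. The translation is the Yoneda lemma.

\subsection{Graded arrows}

Let $M$ be an enriched category with background $\CB$. An \emph{arrow} $f\colon x\to y$ \emph{of degree} $b\in\CB$ is a morphism $b\to M(x,y)$. Precomposing with $\theta\colon b'\to b$ gives the \emph{reindexed} arrow $\theta^*f$ of degree $b'$. Identity arrows have degree $\one$. Composable arrows $f'$ and $f$ of degrees $b'$ and $b$ have a composite $f'\circ f$ of degree $b'b$. Composition is associative and unital, and
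\[
\theta'^*f'\circ\theta^*f=(\theta'\otimes\theta)^*(f'\circ f).
\]
Conversely, such a system of arrows defines a $\CB$-category as soon as the set of arrows $x\to y$ of degree $b$ is a representable functor of $b$ for all $x,y$. The arrows of degree $\one$ form the underlying category.

\begin{defn}
Let $L$ and $M$ have backgrounds $\CA$ and $\CB$. An \emph{enriched functor} $F\colon L\to M$ \emph{over} a monoidal functor $\hat F\colon\CA\to\CB$ sends objects to objects and arrows of degree $a$ to arrows of degree $\hat Fa$, so that
\begin{equation}\label{eq:fun}
F(\theta^*f)=(\hat F\theta)^*Ff,\qquad F1_x=1_{Fx},\qquad Ff'\circ Ff=(\hat F^2)^*F(f'\circ f).
\end{equation}
It is a \emph{$\CB$-functor} if $\hat F=1_\CB$. An \emph{enriched natural transformation} $\xi\colon F\to G$ \emph{over} a monoidal natural transformation $\hat\xi\colon\hat F\to\hat G$ consists of arrows $\xi_x\colon Fx\to Gx$ of degree $\one$, its \emph{components}, such that
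\begin{equation}\label{eq:nat}
\xi_y\circ Ff=\hat\xi_a^{\,*}(Gf\circ\xi_x)\qquad\text{for all $f\colon x\to y$ of any degree $a$.}
\end{equation}
These are the 1- and 2-morphisms of the 2-category $\ecat$.
\end{defn}

We call $\hat F$ and $\hat\xi$ the backgrounds of $F$ and $\xi$. Compositions of 2-morphisms are computed on backgrounds and on components separately. So equations between 2-morphisms, and invertibility, can be checked in the same way. The 2-category $\ecat$ has strict finite products: $L\times M$ has background $\CA\times\CB$, and its objects and arrows are pairs. Taking backgrounds is a product-preserving 2-functor $\ecat\to\cat_1$.

\begin{lem}\label{lem:sep}
Let $F,G\colon L\times M\to N$ be enriched functors, let $\hat\xi\colon\hat F\to\hat G$ be a monoidal natural transformation, and let components of degree $\one$ be given. If \eqref{eq:nat} holds for all arrows $(f,1)$ and $(1,h)$, then it holds for all arrows.
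\end{lem}

\begin{proof}
Suppose that \eqref{eq:nat} holds for $k\colon x\to y$ and $k'\colon y\to z$, of degrees $a$ and $a'$. Then
\[
\xi_z\circ Fk'\circ Fk=(\hat\xi_{a'}\otimes\hat\xi_a)^*(Gk'\circ Gk\circ\xi_x).
\]
Since $\hat G^2(\hat\xi_{a'}\otimes\hat\xi_a)=\hat\xi_{a'a}\hat F^2$, this is \eqref{eq:nat} for $k'\circ k$, reindexed along the isomorphism $\hat F^2$. Now use $(f,h)=(f,1)\circ(1,h)$.
\end{proof}

\begin{defn}
An \emph{enriched monoidal category} is an object $M$ of $\ecat_1$ whose background is a braided monoidal category $\CB$, regarded as a pseudomonoid in $\cat_1$. It is an \emph{enriched braided monoidal category} if $\CB$ is symmetric and $M$ is given a braiding over that of $\CB$.
\end{defn}

We write $f\boxtimes f'$ for the tensor product of arrows in $M$. The functors $-\boxtimes1_x$ and $1_x\boxtimes-$ are $\CB$-functors, because braiding with $\one$ is trivial.

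\begin{rem}
In \cite{KYZZ25}, the constraint of an enriched monoidal functor $F$ is required to lie over $\hat F^2$, and $\hat F$ is required to be braided. Both conditions hold for every 1-morphism of $\ecat_1$ between enriched monoidal categories. Indeed, the background $\phi_{a,a'}$ of the constraint is monoidal in $(a,a')$ and is trivial if $a$ or $a'$ is $\one$. Monoidality at $(a,\one)(\one,a')$ gives $\phi=\hat F^2$, and monoidality at $(\one,a')(a,\one)$ then says that $\hat F$ is braided. So the 2-categories of enriched monoidal and braided monoidal categories in \cite{KYZZ25} are full in $\ecat_1$ and $\ecat_2$, and the universal properties proved below hold in them too.
\end{rem}

\subsection{Canonical construction}\label{sec:can}

This subsection only fixes the examples that appear in the corollaries. Let $\CM$ be a left $\CB$-module \emph{with internal homs}, meaning that each functor $b\mapsto\CM(b\odot x,y)$ is representable. The \emph{canonical construction} $\can{\CB}{\CM}$ \cite{Lin81} is the $\CB$-category whose arrows $x\to y$ of degree $b$ are the morphisms $b\odot x\to y$, with $f'\circ f=f'(1\odot f)$. Let $e_{b,x}\colon x\to b\odot x$ be the arrow of degree $b$ given by the identity morphism. Every arrow $h$ of degree $b$ factors as
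\begin{equation}\label{eq:factor}
h=\underline h\circ e_{b,x},
\end{equation}
where $\underline h$ is the same morphism $b\odot x\to y$, viewed as an arrow of degree $\one$.

Now let $\CB$ be braided, and let $\overline\CB$ be $\CB$ with the inverse braiding. Suppose that $\CM$ is monoidal and $b\odot x=\varphi(b)\otimes x$ for a braided monoidal functor $\varphi\colon\overline\CB\to\FZ_1(\CM)$. Then $\can{\CB}{\CM}$ is an enriched monoidal category \cite{MP19,KZ18a}. For $f\colon\varphi(b)x\to y$ and $f'\colon\varphi(b')x'\to y'$, and with $\varphi^2$ suppressed,
\begin{equation}\label{eq:box}
f\boxtimes f'=(f\otimes f')(1\otimes\beta_{x,\varphi(b')}^{-1}\otimes1).
\end{equation}
It is braided if $\CB$ is symmetric, $\CM$ is braided and $\varphi$ takes values in $\FZ_2(\CM)$.

\section{The \texorpdfstring{$E_0$}{E0}-centers of enriched categories}\label{sec:E0}

In this section, $M$ is an enriched category with background $\CB$. We obtain its center by lifting Example \ref{expl:cat}.

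\subsection{Enriched endofunctors}

\begin{defn}
Let $F,G\colon M\to M$ be $\CB$-functors and $a\in\FZ_1(\CB)$. A \emph{natural family} $\eta\colon F\to G$ of degree $a$ consists of arrows $\eta_x\colon Fx\to Gx$ of degree $a$ such that
\begin{equation}\label{eq:family}
Gh\circ\eta_x=\beta_{b,a}^*(\eta_y\circ Fh)\qquad\text{for all $h\colon x\to y$ of any degree $b$.}
\end{equation}
We say that $M$ satisfies (CE0) if, for all $F$ and $G$, the set of natural families of degree $a$ is a representable functor of $a\in\FZ_1(\CB)$.
\end{defn}

This is the condition (CE0) of \cite{KYZZ25}, which asks for a terminal pair $(a,\eta)$. We assume it until the end of the proof of Theorem \ref{thm:E0}. Natural families are closed under componentwise composition: apply \eqref{eq:family} twice and use \eqref{eq:tensor}. So they are the arrows of a $\FZ_1(\CB)$-category $\Gamma_0(M)$, whose objects are the $\CB$-endofunctors of $M$.

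For a monoidal functor $P\colon\CA\to\FZ_1(\CB)$, let $P^\flat\colon\CA\times\CB\to\CB$ be the composite of $P\times1$ with the action of $\FZ_1(\CB)$. Thus $P^\flat(a,b)=Pa\otimes b$, with constraint $(P^2\otimes1)(1\otimes\beta\otimes1)$.

\begin{lem}\label{lem:curry}
Let $L$ have background $\CA$, and let $P,P'\colon\CA\to\FZ_1(\CB)$ be monoidal functors.
\begin{enumerate}[(1)]
\item Enriched functors $\Phi\colon L\to\Gamma_0(M)$, $l\mapsto\Phi_l$, over $P$ correspond bijectively to enriched functors $\Phi^\flat\colon L\times M\to M$ over $P^\flat$, by
\[
\Phi^\flat(l,x)=\Phi_lx,\qquad \Phi^\flat(f,h)=(\Phi f)_y\circ\Phi_lh\qquad(f\colon l\to l',\ h\colon x\to y).
\]
\item For a monoidal natural transformation $\theta\colon P\to P'$, transformations $\xi\colon\Phi\to\Phi'$ over $\theta$ correspond bijectively to transformations $\xi^\flat\colon\Phi^\flat\to\Phi'^\flat$ over $\theta\otimes1$, by $\xi^\flat_{l,x}=(\xi_l)_x$.
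\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f,h$ have degrees $a,b$. The formula for $\Phi^\flat$ respects reindexing and identities. Let $f'\colon l'\to l''$ and $h'\colon y\to z$ have degrees $a',b'$. Exchanging the two middle factors by \eqref{eq:family}, we get
\begin{align*}
\Phi^\flat(f',h')\circ\Phi^\flat(f,h)
&=(1\otimes\beta_{b',Pa}\otimes1)^*\bigl((\Phi f')_z\circ(\Phi f)_z\circ\Phi_lh'\circ\Phi_lh\bigr)\\
&=(1\otimes\beta_{b',Pa}\otimes1)^*(P^2\otimes1)^*\,\Phi^\flat(f'\circ f,h'\circ h).
\end{align*}
So $\Phi^\flat$ is an enriched functor over $P^\flat$.

Conversely, let $g$ lie over $P^\flat$. The equation $g=\Phi^\flat$ forces $\Phi_lh=g(1_l,h)$ and $(\Phi f)_x=g(f,1_x)$. The two factorizations of $(f,h)$ give
\[
(\Phi f)_y\circ\Phi_lh=g(f,h),\qquad \Phi_{l'}h\circ(\Phi f)_x=\beta_{b,Pa}^*\,g(f,h).
\]
So $\Phi f$ satisfies \eqref{eq:family}. By \eqref{eq:fun} for $g$ in each variable, $\Phi_l$ is a $\CB$-functor and $\Phi$ is an enriched functor over $P$. The first equation says that $\Phi^\flat=g$.

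(2) Condition \eqref{eq:nat} for $\xi^\flat$ at the arrows $(1,h)$ says that each $\xi_l$ is a natural family of degree $\one$. At the arrows $(f,1)$ it is condition \eqref{eq:nat} for $\xi$. Apply Lemma \ref{lem:sep}.
\end{proof}

\subsection{The universal property}

Let $\ev\colon\Gamma_0(M)\times M\to M$ correspond to the identity of $\Gamma_0(M)$. By the formulas above, $\Phi^\flat=\ev(\Phi\times1)$ and $\xi^\flat=\ev(\xi\times1)$. Together with the object $1_M$ and the 2-morphism $\alpha^{\ev}$ with identity components over the unitor of $\CB$, this is an action on $M$. Its background is the action of Example \ref{expl:cat}.

\begin{thm}\label{thm:E0}
If $M$ satisfies (CE0), then $\Gamma_0(M)$ is the $E_0$-center of $M$ in $\ecat$. The induced product makes it an enriched monoidal category with $F\otimes F'=FF'$ and
\[
(\eta\boxtimes\eta')_x=\eta_{G'x}\circ F\eta'_x\qquad(\eta\colon F\to G,\ \eta'\colon F'\to G'),
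\]
whose associator and unitors have identity components.
\end{thm}

\begin{proof}
Let $(L,u,g,\alpha)$ be an action on $M$, and let $\CA$ be the background of $L$.

\emph{Existence.} Example \ref{expl:cat} provides $(P,\hat\sigma,\hat\rho)\in\Act(\CA,\FZ_1(\CB))$. Since $\hat\rho\colon P^\flat\to\hat g$ is monoidal, $k\mapsto\hat\rho^*g(k)$ is an enriched functor over $P^\flat$ that agrees with $g$ on objects. By Lemma \ref{lem:curry}(1) it has the form $\Phi^\flat$. Identity components define an isomorphism $\rho\colon\Phi^\flat\to g$ over $\hat\rho$. Equation \eqref{eq:1mor} asks for $\sigma$ with
\[
\sigma^\flat=\rho_{u,-}^{-1}\,\alpha^{-1}\,\alpha^{\ev}.
\]
The right side lies over $\hat\sigma\otimes1$, because \eqref{eq:1mor} holds for the backgrounds. Lemma \ref{lem:curry}(2), with $\ast$ in place of $L$, gives $\sigma$ and also its inverse.

\emph{Uniqueness.} Take two objects $(\Phi_i,\sigma_i,\rho_i)$ of $\Act(L,\Gamma_0(M))$, and let $\theta$ be the unique morphism between their backgrounds. A morphism $\xi$ between them must lie over $\theta$ and satisfy $\xi^\flat=\rho_2^{-1}\rho_1$. As $\rho_2^{-1}\rho_1$ lies over $\theta\otimes1$, Lemma \ref{lem:curry}(2) gives exactly one such $\xi$. Finally, $\xi_u\sigma_1$ and $\sigma_2$ have the same background, and the same image under $\flat$ by \eqref{eq:1mor}. So they are equal.

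\emph{The product.} Apply the existence argument to the iterated action $\ev(1\times\ev)$, choosing for $(P,\hat\rho)$ the tensor product of $\FZ_1(\CB)$ and the associator, as in Step 4 of Proposition \ref{prop:main}. This action sends $(1_F,1_{F'},h)$ to $FF'h$, and $(\eta,\eta',1_x)$ to $\eta_{G'x}\circ F\eta'_x$, which gives the formulas. The induced associator and unitors lie over those of $\FZ_1(\CB)$, again by Step 4. They have identity components because every $\rho$ involved does.
\end{proof}

\begin{cor}\label{cor:E0}
Let $\CM$ be a left $\CB$-module with internal homs. Let $\CF$ be the category of its lax module endofunctors, with $\FZ_1(\CB)$ acting by $(a\odot F)x=a\odot Fx$. Then $\can{\CB}{\CM}$ satisfies (CE0) if and only if $\CF$ has internal homs, and in that case
\[
\FZ_0(\can{\CB}{\CM})\simeq\can{\FZ_1(\CB)}{\CF}.
\]
If $\CB$ is rigid, then $\CF$ is the category $\mathrm{Fun}_\CB(\CM,\CM)$ of module endofunctors.
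\end{cor}

\begin{proof}
By \eqref{eq:factor}, a $\CB$-functor $F$ is determined by its underlying functor and the morphisms $s^F_{b,x}=Fe_{b,x}\colon b\odot Fx\to F(b\odot x)$. This is the classical bijection between $\CB$-functors and lax module functors \cite{Lin81}. Condition \eqref{eq:family} is stable under composition of the arrows $h$, by \eqref{eq:half}. For $h$ of degree $\one$, it says that $\eta_x\colon a\odot Fx\to Gx$ is natural. For $h=e_{b,x}$, it reads
\[
s^G_{b,x}(1_b\odot\eta_x)=\eta_{b\odot x}(1_a\odot s^F_{b,x})(\beta_{b,a}\odot1).
\]
So the natural families of degree $a$ are the module transformations $a\odot F\to G$. Composition is componentwise on both sides, and Theorem \ref{thm:E0} applies. If $\CB$ is rigid, the mate of $s^F_{b^*,-}$ is inverse to $s^F_{b,-}$, where $b^*$ is a dual of $b$ (see \cite[Lemma 2.10]{DSPS19}).
\end{proof}

\section{The \texorpdfstring{$E_1$}{E1}-centers of enriched monoidal categories}\label{sec:E1}

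In this section, $M$ is an enriched monoidal category with braided background $\CB$. We define its Drinfeld center as a plain enriched category and let Proposition \ref{prop:main} supply the rest.

\subsection{Half-braidings and central arrows}

\begin{defn}
An \emph{enriched half-braiding} on an object $x$ of $M$ is a family of invertible arrows $\beta_{m,x}\colon m\otimes x\to x\otimes m$ of degree $\one$ that satisfies \eqref{eq:half} and
\begin{equation}\label{eq:obj}
\beta_{m',x}\circ(h\boxtimes1_x)=(1_x\boxtimes h)\circ\beta_{m,x}\qquad\text{for all arrows $h\colon m\to m'$.}
\end{equation}
Let $x$ and $y$ carry enriched half-braidings. An arrow $f\colon x\to y$ of degree $a\in\FZ_2(\CB)$ is \emph{central} if
\begin{equation}\label{eq:arr}
\beta_{m,y}\circ(1_m\boxtimes f)=(f\boxtimes1_m)\circ\beta_{m,x}\qquad\text{for all objects $m$.}
\end{equation}
We say that $M$ satisfies (CE1) if, for all such $x$ and $y$, the set of central arrows of degree $a$ is a representable functor of $a\in\FZ_2(\CB)$.
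\end{defn}

Again this is the condition of the same name in \cite{KYZZ25}. Identities and composites of central arrows are central, since $1_m\boxtimes-$ and $-\boxtimes1_m$ are $\CB$-functors. So, under (CE1), the objects with an enriched half-braiding and the central arrows form a $\FZ_2(\CB)$-category $\Gamma_1(M)$.

\subsection{The universal property}

\begin{thm}\label{thm:E1}
Suppose that $M$ satisfies (CE1). Then $\Gamma_1(M)$ is an enriched braided monoidal category, with the monoidal structure inherited from $M$ and the braiding $\beta_{x,y}$. It is the $E_1$-center of $M$ in $\ecat$, and its braided structure is the induced product.
\end{thm}

\begin{proof}
Let $T\in\ecat$ have background $\CA$. Let $\CS(T)$ consist of the center pieces $(z,\beta)$ such that
\begin{equation}\label{eq:S}
\hat za\in\FZ_2(\CB)\quad\text{and}\quad\hat\beta_{b,a}=c_{b,\hat za}\qquad\text{for all $a\in\CA$, $b\in\CB$.}
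\end{equation}
We check the hypotheses of Proposition \ref{prop:main}.

(a) Stability under restriction is immediate. Stability under \eqref{eq:tensor} is a hexagon axiom of $\CB$.

(b) For any center piece, the monoidality of $\hat\beta$ reads
\begin{equation}\label{eq:mon}
\hat\beta_{bb',aa'}(1\otimes\hat z^2)(1\otimes c_{\hat za,b'}\otimes1)
=(\hat z^2\otimes1)(1\otimes c_{b,\hat za'}\otimes1)(\hat\beta_{b,a}\otimes\hat\beta_{b',a'}),
\end{equation}
and $\hat\beta_{\one,a}=1$ by \eqref{eq:half}. Suppose that the unit is isomorphic to the restriction of $(z,\beta)$ along some $\ast\to T$. The background of this isomorphism is monoidal, so it is the suppressed unit constraint. Its compatibility with the half-braidings therefore reads $\hat\beta_{b,\one}=1$. Now \eqref{eq:mon} with $a=\one$ and $b'=\one$ gives $\hat\beta_{b,a'}=c_{b,\hat za'}$. With $b=\one$ and $a'=\one$ it gives $\hat\beta_{b',a}\,c_{\hat za,b'}=1$. Together these are \eqref{eq:S}.

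(c) Let $z\colon T\to M$ be an enriched functor such that $\hat z$ takes values in $\FZ_2(\CB)$. Then $c_{b,\hat za}$ satisfies \eqref{eq:half}, and it satisfies \eqref{eq:mon} by \eqref{eq:hex}. So to make $z$ an object of $\CS(T)$ is to give invertible components $\beta_{m,t}$ that satisfy \eqref{eq:half} and \eqref{eq:nat}. By Lemma \ref{lem:sep}, we may test \eqref{eq:nat} on the arrows $(h,1_t)$ and $(1_m,f)$, at whose degrees $\hat\beta$ is trivial. The first test is \eqref{eq:obj} for the objects $z(t)$. The second is \eqref{eq:arr} for the arrows $z(f)$. Hence the objects of $\CS(T)$ are exactly the enriched functors $T\to\Gamma_1(M)$.

For a 2-morphism $\xi\colon z\to z'$, the equation defining morphisms of center pieces holds on backgrounds by the naturality of $c$. On components it says that each $\xi_t$ is central. So $\CS(T)\cong\ecat(T,\Gamma_1(M))$. This isomorphism is restriction of the center piece given by the forgetful functor $U\colon\Gamma_1(M)\to M$ and the half-braidings of the objects.

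Proposition \ref{prop:main} now applies. The resulting structure on $\Gamma_1(M)$ is the stated one, because $U$ is strict monoidal, half-braidings multiply by \eqref{eq:tensor}, and the braiding has components $\beta_{x,y}$ and background $c$.
\end{proof}

\begin{cor}\label{cor:E1}
Let $\varphi\colon\overline\CB\to\FZ_1(\CM)$ be as in Section \ref{sec:can}. Let $\FZ_2(\varphi)\subset\FZ_1(\CM)$ be the full subcategory of objects whose double braiding with every $\varphi(b)$ is trivial, with $\FZ_2(\CB)$ acting through $\varphi$. Then $\can{\CB}{\CM}$ satisfies (CE1) if and only if $\FZ_2(\varphi)$ has internal homs, and in that case
\[
\FZ_1(\can{\CB}{\CM})\simeq\can{\FZ_2(\CB)}{\FZ_2(\varphi)}.
\]
\end{cor}

\begin{proof}
By \eqref{eq:factor}, it suffices to impose \eqref{eq:obj} for $h$ of degree $\one$ and for $h=e_{b,m}$. The first case says that $x\in\FZ_1(\CM)$. By \eqref{eq:box}, the second reads
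\[
\beta_{\varphi(b)m,x}=(\beta_{x,\varphi(b)}^{-1}\otimes1)(1\otimes\beta_{m,x}),
\]
which by \eqref{eq:half} means $x\in\FZ_2(\varphi)$. For $f\colon\varphi(a)x\to y$, condition \eqref{eq:arr} reads
\[
\beta_{m,y}(1\otimes f)(\beta_{m,\varphi(a)}^{-1}\otimes1)=(f\otimes1)(1\otimes\beta_{m,x}),
\]
which says that $f$ is a morphism in $\FZ_1(\CM)$. So the two sides have the same objects and arrows. Their compositions, tensor products and braidings are given by the same formulas.
\end{proof}

\begin{rem}\label{rem:street}
One cannot always take $\CS=\CP_1$. Let $\CB$ be the category of complex super vector spaces, and let $M$ have one object with hom object $\one$. The parity automorphism of $1_\CB$, with the identity component, makes $\one\colon\ast\to M$ a center piece outside $\CS(\ast)$. A center piece birepresenting $\CP_1$ would be pointed, and so would lie in $\CS$. Since $\CS$ is closed under restriction and isomorphism, this would force $\CS=\CP_1$. Thus $M$ has no center in $\ecat$ in the sense of \cite{Str04}.
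\end{rem}

\section{The \texorpdfstring{$E_2$}{E2}-centers of enriched braided monoidal categories}\label{sec:E2}

In this section, $M$ is an enriched braided monoidal category with symmetric background $\CB$. Let $\Gamma_2(M)$ be the full $\CB$-subcategory on the objects that are transparent in the underlying braided category.

\begin{thm}\label{thm:E2}
The enriched category $\Gamma_2(M)$, with the symmetric monoidal structure inherited from $M$, is the $E_2$-center of $M$ in $\ecat$. This structure is the induced product.
\end{thm}

\begin{proof}
By the naturality of $c$, the category $\CP_2(T)$ is the full subcategory of $\ecat(T,M)$ on those $z$ for which $c_{z(t),m}c_{m,z(t)}$ is the identity 2-morphism. Its background is always the identity, since $\CB$ is symmetric. Its components are identities exactly when $z$ factors through $\Gamma_2(M)$. Apply Proposition \ref{prop:main} with $\CS=\CP_2$.
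\end{proof}

\begin{cor}\label{cor:E2}
In the setting of Section \ref{sec:can}, suppose that $\CB$ is symmetric, $\CM$ is braided and $\varphi$ takes values in $\FZ_2(\CM)$. Then $\FZ_2(\can{\CB}{\CM})\simeq\can{\CB}{\FZ_2(\CM)}$.
\end{cor}

\begin{proof}
The category $\FZ_2(\CM)$ is a full $\CB$-submodule of $\CM$, so it has the same internal homs. Its canonical construction is therefore $\Gamma_2(\can{\CB}{\CM})$.
\end{proof}

\end{document}
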